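\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eK}{\varepsilon_K}
\newcommand{\ran}{r_{\mathrm{an}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cond}{cond}

\title{Heegner points at Eisenstein primes and modular units}
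\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kriz and Li found a criterion, in terms of Bernoulli numbers, for the non-triviality of a Heegner point at an Eisenstein prime, and deduced the weak Goldfeld conjecture for elliptic curves with a rational 3-isogeny. We give a short proof of both results, for abelian varieties of $\GL_2$-type with any reduction at the Eisenstein prime. A maximum principle compares the modular parametrization directly with a modular unit, and the classical Kronecker limit formula evaluates the unit. We need no $p$-adic modular forms, Coleman integration, Katz $p$-adic $L$-function or factorization theorem of Gross.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goldfeld's conjecture}
Write $\ran(E)$ for the analytic rank of an elliptic curve $E/\Q$, and $E^{(d)}$ for its twist by a fundamental discriminant $d$. Goldfeld \cite{Gol} predicted that $\ran(E^{(d)})$ takes each of the values $0$ and $1$ half of the time. The \emph{weak Goldfeld conjecture} asks only for a positive proportion. Our purpose is to give a simple proof of the following theorem of Kriz and Li \cite[Theorem 1.5]{KL}, and of the criterion on which it rests.

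\begin{theorem}[Theorem \ref{thm:goldfeld}]\label{thm:introgoldfeld}
If $E/\Q$ admits a rational $3$-isogeny and $r\in\{0,1\}$, then
$$\#\{|d|<X:\ran(E^{(d)})=r\}\gg X,\qquad X\to\infty.$$
\end{theorem}

\begin{remark}
As in \cite{KL}, we also treat abelian varieties of $\GL_2$-type and the sextic twists $y^2=x^3-432d$. We do not revisit the numerical proportions in \cite{KL}, nor its applications to cubic twists and to the Birch and Swinnerton-Dyer formula.
\end{remark}

\subsection{Heegner points at Eisenstein primes}
Let $N$ be the conductor of $E$, and let $p$ be an odd prime with $E[p]^{\mathrm{ss}}\cong\F_p(\psi)\oplus\F_p(\psi^{-1}\omega)$, where $\omega$ is the mod $p$ cyclotomic character. Let $K$ be an imaginary quadratic field, of odd discriminant $d_K<-4$ and character $\eK$, in which all primes dividing $Np$ split. Let $P\in E(K)$ be the Heegner point, and $\omega_E$ the differential which pulls back to the normalized newform. Denote by $\psi_0$ the even one of $\psi$ and $\psi\eK$. The criterion \cite[Theorem 1.12]{KL} reads as follows.

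\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intromain}
Assume that
\begin{enumerate}
\item neither $\psi$ nor $\psi^{-1}\omega$ takes the value $1$ at $p$ or at a prime of additive reduction;
\item all multiplicative reduction of $E$ is nonsplit;
\item $B_{1,\psi_0^{-1}\eK}\,B_{1,\psi_0\omega^{-1}}\not\equiv0\pmod p$.
\end{enumerate}
Then $p^{-1}|\tilde E^{\mathrm{ns}}(\F_p)|\log_{\omega_E}P$ is a $p$-adic unit. Hence $P$ is not torsion, and both ranks of $E/K$ are $1$.
\end{theorem}

Theorem \ref{thm:main} is the general form \cite[Theorem 2.1]{KL} of this result. It allows abelian varieties of $\GL_2$-type, the character $\psi=1$ and the prime $p=2$, and it includes the underlying congruence.

\subsection{Comparison with previous methods}
\begin{enumerate}
\item The proof in \cite{KL}, which builds on \cite{Kri} and \cite{KLc}, has four stages. Coleman integration, in the form given in \cite{LZZ}, writes $\log P$ as a sum of CM values of a $p$-adic modular form. The CM periods of Maass--Shimura derivatives of an Eisenstein series are computed in infinitely many weights. Their $p$-adic limit is identified with a value of the Katz $p$-adic $L$-function. That value is factored by the theorem of Gross \cite{Gro80}, as extended in \cite{Kri}. We start from the same Eisenstein congruence, but replace these stages by one inequality (Lemma \ref{lem:max}) and one relation between two units (Lemma \ref{lem:kronecker}). Both are proved here from textbook results.

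\item Relating an elliptic unit to a circular unit by a limit formula is the idea of Kronecker's solution of Pell's equation \cite[Ch.~II]{Sie}. It is also how Gross's theorem is proved, where it is applied to infinitely many characters. We need it for one character only. The device of dividing the $p$-th power of a modular unit by its Frobenius transform comes from Katz's $p$-adic limit formula \cite[\S10.4]{Kat}.

\item Mazur \cite{Maz} and Gross \cite{Gro84} evaluated modular units at Heegner points in order to perform a descent on Eisenstein quotients; see also \cite{Ren}. We perform no descent, so we need no relation between $E[p]$ and the cuspidal subgroup.

\item For large $p$, Buium and Poonen \cite{BP} related the series $\sum_{p\nmid n}a_nq^n/n$ to CM points on $E$ by means of formal groups and $\delta$-characters. Burungale and Tian \cite[\S4.5]{BTb} prove the exact relation at every reduction type using the $U$-operator. These are the closest precedents known to us for \S\S\ref{sec:max}--\ref{sec:cusp}. The point of Lemma \ref{lem:max} is that it treats an abelian variety and a torus together.

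\item Positive proportions of twists can also be obtained by combining Selmer statistics with a converse to the theorem of Gross--Zagier and Kolyvagin. For $p=3$ this is done in \cite{CGLS} and \cite{KY} by Iwasawa theory, under conditions on the reduction at $3$. For $p=2$, OpenAI \cite{OAI} has announced a converse which, with Smith's work \cite{Smi}, gives Goldfeld's conjecture for all $E$; see \cite{BTa} for rank zero. These methods give better densities, but they use much heavier machinery and do not concern Theorem \ref{thm:intromain}.

\item The deduction of Theorem \ref{thm:introgoldfeld} by twisting twice is that of \cite[\S4]{KL}, with the casework removed.
\end{enumerate}

\subsection{Strategy of the proof}
Consider a map from a modular curve to the product of an abelian variety and a torus. If its logarithm has a $p$-adically bounded $q$-expansion, then a multiple of the map is trivial modulo $p$ on the component of the special fibre through $\infty$. The Heegner points reduce to that component, because $p$ splits in $K$. So a congruence between $q$-expansions of logarithms implies a congruence between their values at Heegner points. We apply this to
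\begin{equation}\label{eq:FG}
F=\sum_{p\nmid n}\frac{a_n}{n}q^n,\qquad G=\sum_{\substack{a,b\ge1\\ p\nmid ab}}\frac{\psi(a)\psi^{-1}(b)}{a}q^{ab},
\end{equation}
where the $a_n$ are the coefficients of the newform. These two series are congruent up to finitely many Euler factors. The first comes from the modular parametrization and yields $\log P$. The second comes from a modular unit and yields the Bernoulli numbers.

\subsection{Structure of the paper}
The congruence and the criterion are proved in \S\ref{sec:heegner}. We apply them to quadratic twists in \S\ref{sec:quadratic} and to sextic twists in \S\ref{sec:sextic}.

\section{Heegner points and modular units}\label{sec:heegner}

\subsection{Notations and conventions}\label{sec:notation}
Let $f=\sum a_nq^n\in S_2(\Gamma_0(N))$ be a normalized newform, and $\cO_f$ the ring of integers of its coefficient field. Let $A/\Q$ be an abelian variety in the isogeny class attached to $f$ on which $\cO_f$ acts. Let $\pi:X_0(N)\to A$ be a Hecke-equivariant modular parametrization with $\pi(\infty)=0$, and let $\omega_A$ be the invariant differential with $\pi^*\omega_A=f\,dq/q$. Let $\lambda\mid p$ be a prime of $\cO_f$. Regard $\Qbar$ as a subfield of $\C$, and fix an embedding $\Qbar\subset\Qbar_p$ inducing $\lambda$. We write $x\equiv y\pmod\lambda$ if $|x-y|_p<1$, and we put $\|\sum c_nq^n\|=\sup|c_n|_p$. The Iwasawa logarithm is denoted by $\log_p$.

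Dirichlet characters, including products of characters, are taken primitive and are extended by zero. We write $\fg(\chi)$ for the Gauss sum of $\chi$, $B_{1,\chi}$ for its first Bernoulli number and $L_p(s,\chi)$ for its Kubota--Leopoldt $L$-function. Throughout we assume
$$A[\lambda]^{\mathrm{ss}}\cong\F_\lambda(\psi)\oplus\F_\lambda(\psi^{-1}\omega),$$
and we lift $\psi$ and $\omega$ to Dirichlet characters of order prime to $p$. Put $\delta_\ell=1$ if $\ell\nmid N$ and $\delta_\ell=0$ otherwise. For primes $\ell\ne p$, the standard local properties of newforms and their Galois representations \cite[Theorems 1.27, 3.1]{DDT} give
\begin{equation}\label{eq:local}
\begin{cases}
a_\ell\equiv\psi(\ell)+\ell\psi^{-1}(\ell)\pmod\lambda,&\ell\nmid N,\\
a_\ell=\pm1\ \text{ and }\ \{\psi(\ell),\ell\psi^{-1}(\ell)\}\equiv\{a_\ell,\ell a_\ell\}\pmod\lambda,&\ell\,\|\,N,\\
a_\ell=0,&\ell^2\mid N.
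\end{cases}
\end{equation}
In the first two cases $\psi$ is unramified at $\ell$.

Let $K$ be an imaginary quadratic field, of odd discriminant $d_K<-4$ and class number $h_K$, in which every prime dividing $Np$ splits. Let $\psi_0$ be the even one of $\psi$ and $\psi\eK$. Let $\fp$ be the prime of $K$ induced by $K\subset\Qbar_p$, and write $\fp^{h_K}=(\alpha)$.

Let $\Sigma$ be the set of positive integers dividing a power of $Np$. Choose a prime $\fn_\ell$ of $K$ above each $\ell\mid Np$, with $\fn_p=\fp$, and define $\fn_M$ multiplicatively for $M\in\Sigma$. Thus $\cO_K/\fn_M=\Z/M$. The Heegner points $(\C/\mathfrak a,\fn_M^{-1}\mathfrak a/\mathfrak a)$, one for each ideal class, form a $K$-rational divisor $\cZ(M)$ on $X_0(M)$, and we put
$$P=\sum_{x\in\cZ(N)}\pi(x)\in A(K).$$
Any other choice of the ideal of norm $N$ changes $P$ only by a sign and a torsion point \cite{Gro84}.

A point $\tau$ of the upper half plane represents a point of $\cZ(M)$ exactly when $\Lambda_\tau=\Z\tau+\Z$ is a fractional ideal of $K$ and $\Z\tau+\Z\frac1M=\fn_M^{-1}\Lambda_\tau$. If $d,M\in\Sigma$ and $\tau\in\cZ(dM)$, then $\Lambda_{d\tau}=d\,\fn_d^{-1}\Lambda_\tau=\overline{\fn}_d\Lambda_\tau$ and $\Z d\tau+\Z\frac1M=\fn_M^{-1}\Lambda_{d\tau}$. Hence
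\begin{equation}\label{eq:degeneracy}
\tau\mapsto\tau\ \text{ and }\ \tau\mapsto d\tau\ \text{ are both bijections }\ \cZ(dM)\to\cZ(M).
\end{equation}

\subsection{Main theorem}
For primes $\ell\mid N$ with $\ell\neq p$, define
$$Q_\ell(X)=\begin{cases}1-a_\ell X,&\ell\,\|\,N,\\ (1-\psi^{-1}(\ell)X)(1-\psi(\ell)X/\ell),&\ell^2\mid N.\end{cases}$$

\begin{theorem}\label{thm:main}
In the setting of \S\ref{sec:notation} we have
\begin{equation}\label{eq:main}
\frac{p-a_p+\delta_p}{p}\,\log_{\omega_A}P\equiv T\prod_{\ell\mid N,\ \ell\ne p}Q_\ell(1)\pmod\lambda.
\end{equation}
Here $|T|_p\le1$, and for a $p$-adic unit $\kappa$, given in \eqref{eq:kappa},
$$T=\begin{cases}\dfrac\kappa4\,(1-\psi^{-1}(p))\,B_{1,\psi_0^{-1}\eK}\,L_p(1,\psi_0),&\psi\ne1,\\[8pt]
-\dfrac{p-1}{2p}\log_p\overline\alpha,&\psi=1.\end{cases}$$
Suppose that either
\begin{enumerate}
\item $\psi(p)\ne1$ and $(\psi^{-1}\omega)(p)\ne1$,
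\item $a_\ell=-1$ whenever $\ell\ne p$ and $\ell\,\|\,N$,
\item $\psi(\ell)\ne1$ and $\psi(\ell)\not\equiv\ell\pmod\lambda$ whenever $\ell\ne p$ and $\ell^2\mid N$,
\item $B_{1,\psi_0^{-1}\eK}\,B_{1,\psi_0\omega^{-1}}\not\equiv0\pmod\lambda$,
\end{enumerate}
or else
\begin{enumerate}
\item[$(1')$] $\psi=1$,
\item[$(2')$] $\ell\,\|\,N$ and $a_\ell\not\equiv1\pmod\lambda$ whenever $\ell\ne p$ and $\ell\mid N$,
\item[$(3')$] $\frac{p-1}{2p}\log_p\overline\alpha$ is a $p$-adic unit.
\end{enumerate}
Then the left side of \eqref{eq:main} is a $p$-adic unit. Consequently $P$ is not torsion, and the analytic and algebraic ranks of $A/K$ equal $\dim A$.
\end{theorem}

\begin{remark}
The further hypotheses in \cite[Theorem 2.1]{KL}, on the conductor of $\psi_0$ and that $p\mid N$ when $\psi=1$, are not needed. On two points the wording of that theorem should be brought into line with \cite[Theorem 1.12]{KL}, and we have done so. First, the factor at $p$ is $p-a_p+\delta_p$, which is $|\tilde E^{\mathrm{ns}}(\F_p)|$ for an elliptic curve. Second, split multiplicative primes $\ell\ne p$ must be excluded. This is the meaning of ``$N_+=1$'' in the first alternative. In the second alternative it is not printed, but the proof in \cite{KL} uses it. It cannot be dropped in either case, since $a_\ell=1$ makes the right side of \eqref{eq:main} vanish.
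\end{remark}

\subsection{A maximum principle for logarithms}\label{sec:max}
Let $\mathbf G/\Qbar_p$ be the product of an abelian variety and finitely many copies of $\mathbb G_m$. An invariant differential $\eta$ on $\mathbf G$ defines a homomorphism $\log_\eta:\mathbf G(\Qbar_p)\to\Qbar_p$, which is given on the formal group by the primitive of $\eta$. On $\mathbb G_m$ we use the branch $\log_p$.

\begin{definition}
Let $M\in\Sigma$, and let $\varphi:Y_0(M)\cup\{\infty\}\to\mathbf G$ be a morphism over $\Qbar_p$ taking $\infty$ to the identity. Denote by $I(\varphi,\eta)\in q\Qbar_p[[q]]$ the formal primitive of $\varphi^*\eta$ at $\infty$. We call $\varphi$ \emph{bounded} if $\|I(\varphi,\eta)\|<\infty$ for every $\eta$.
\end{definition}

\begin{lemma}\label{lem:max}
If $\varphi$ is bounded, then $|\log_\eta\varphi(x)|_p\le\|I(\varphi,\eta)\|$ for every $\eta$ and every $x\in\cZ(M)$.
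\end{lemma}

\begin{proof}
By \eqref{eq:degeneracy} we may assume $M\ge5$. We work over a sufficiently large finite extension of $\Q_p$, with ring of integers $\cO$ and uniformizer $\varpi$. Pull $\varphi$ back to the generic fibre of the curve $\mathcal X=X_\mu(M)_{/\cO}$, which classifies generalized elliptic curves with an embedding of $\mu_M$. This curve is smooth over $\cO$ with geometrically irreducible fibres, also when $p\mid M$, and the Tate curve identifies its completion along the section $\infty$ with $\cO[[q]]$ \cite[\S\S9.3, 12.3]{DI}.

The CM curve $C$ underlying $x$ has good reduction. Its $\overline\fp$-power torsion is \'etale, since $\overline\fp$ contains an element acting invertibly on the Lie algebra. By duality its $\fp$-power torsion is multiplicative. So $C[\fn_M]\cong\mu_M$ for $\cO$ large enough, and $x$ lifts to a point of $\mathcal X(\cO)$ whose reduction $\bar x$ is not a cusp. Let $\overline\infty$ be the reduction of $\infty$. If a rational function $h$ on $\mathcal X$ is regular at $\bar x$ and $\overline\infty$, then
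\begin{equation}\label{eq:max}
|h(x)|_p\le\|h(q)\|.
\end{equation}
Indeed, let $n$ be the order of $h$ along the special fibre. Then $h/\varpi^n$ is still regular at both points. So its value at $x$ is integral, while its $q$-expansion is integral and nonzero modulo $\varpi$.

Let $\mathcal G/\cO$ be the product of the N\'eron model of the abelian factor with the copies of $\mathbb G_m$. Choose functions $t=(t_i)$ which are local parameters along its identity section, and let $\Log(t)=t+\cdots$ be the vector-valued formal logarithm. Its partial derivatives are integral, so its terms of degree $j$ have coefficients in $j^{-1}\cO$. Hence $p^{-1}\Log(pt)$ has integral coefficients, and so does its inverse under composition. Multiplying $\varphi$ by a power of $p$ scales both sides of the lemma equally. Since $\varphi$ is bounded, we may therefore assume that $\Log(t\circ\varphi)$ has entries in $p\cO[[q]]$. Then the rational functions $h_i=t_i\circ\varphi$ satisfy
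\begin{equation}\label{eq:small}
h_i(q)\in p\,\cO[[q]].
\end{equation}

We claim that $\varphi$ extends to a morphism into $\mathcal G$ on an open subset of $\mathcal X$ containing $\bar x$ and $\overline\infty$. For the abelian factor this is the N\'eron mapping property. A coordinate of $\varphi$ in $\mathbb G_m$ has $q$-expansion in $1+p\cO[[q]]$ by \eqref{eq:small}, so it is a unit at $\overline\infty$. Its divisor therefore does not contain the special fibre, and is supported on the cusps. So it is a unit at $\bar x$ too, which proves the claim.

By \eqref{eq:small}, the reduction of $\varphi$ is trivial on a formal neighbourhood of $\overline\infty$. The special fibre is an integral curve, so the reduction is trivial wherever it is defined. In particular $\varphi(\bar x)$ is the identity, and the $h_i$ are regular at $\bar x$ as well as at $\overline\infty$. By \eqref{eq:max} we get $|h_i(x)|_p\le\|h_i(q)\|\le|p|_p$. Now truncate the formal primitive of $\eta$ at degree $j$ in $t$, and substitute $t_i=h_i$. The resulting function satisfies \eqref{eq:max}, which is insensitive to constant factors. As $j\to\infty$, its value at $x$ tends to $\log_\eta\varphi(x)$, and its $q$-expansion tends to $I(\varphi,\eta)$ in the norm $\|\cdot\|$.
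\end{proof}

\begin{corollary}\label{cor:trace}
The series $I(\varphi,\eta)$ with $\varphi$ bounded, for varying $M$ and $\mathbf G$, form a $\Qbar_p$-vector space $\mathcal V$, and
$$\Tr I(\varphi,\eta):=\sum_{x\in\cZ(M)}\log_\eta\varphi(x)$$
is a well-defined linear form on $\mathcal V$. For $H\in\mathcal V$ and $d\in\Sigma$ we have $H(q^d)\in\mathcal V$, and
$$|\Tr H|_p\le\|H\|,\qquad \Tr H(q^d)=\Tr H(q).$$
\end{corollary}

\begin{proof}
By \eqref{eq:degeneracy}, the sum is unchanged on raising the level or on replacing $\varphi(\tau)$ by $\varphi(d\tau)$. Given two bounded maps of the same level, the map $(\varphi_1,\varphi_2)$ to $\mathbf G_1\times\mathbf G_2$ is bounded. The differential $c_1\eta_1+c_2\eta_2$ then gives the corresponding linear combination both of the two series and of the two sums. Lemma \ref{lem:max} gives the inequality. Applied to a difference, the inequality shows that the sum depends only on the series.
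\end{proof}

It remains to compute the traces of the series $F$ and $G$ defined in \eqref{eq:FG}.

\subsection{The modular parametrization}\label{sec:cusp}

\begin{proposition}\label{prop:F}
We have $F\in\mathcal V$ and $\Tr F=p^{-1}(p-a_p+\delta_p)\log_{\omega_A}P$.
\end{proposition}

\begin{proof}
Define $\varphi:X_0(Np^2)\to A$ by $\varphi(\tau)=p\,\pi(\tau)-a_p\,\pi(p\tau)+\delta_p\,\pi(p^2\tau)$. The coefficient of $q^n$ in $I(\varphi,\omega_A)$ is
$$\frac pn\left(a_n-a_pa_{n/p}+\delta_p\,p\,a_{n/p^2}\right),$$
where terms with non-integral index are zero. So $I(\varphi,\omega_A)=pF$ by the Hecke relation. The same computation applies to the differentials attached to the conjugates of $f$. These form a basis, so $\varphi$ is bounded. By \eqref{eq:degeneracy}, the sum of $\varphi$ over $\cZ(Np^2)$ is $(p-a_p+\delta_p)P$.
\end{proof}

\subsection{Modular units}

\begin{proposition}\label{prop:G}
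We have $G\in\mathcal V$ and $\Tr G=T$.
\end{proposition}

The proof occupies this subsection and the next. Boundedness will come from the formal identity
\begin{equation}\label{eq:log}
\log\frac{(1-y)^p}{1-y^p}=-p\sum_{p\nmid a}\frac{y^a}a.
\end{equation}

Suppose first that $\psi=1$. The function $v(\tau)=\Delta(\tau)/\Delta(p\tau)=q^{1-p}\prod_{p\nmid b}(1-q^b)^{24}$ is a unit on $Y_0(p)$. The unit $v(\tau)^p/v(p\tau)$ has value $1$ at $\infty$, and by \eqref{eq:log} its logarithm is $-24p\,G$. So $G\in\mathcal V$, and
$$\Tr G=-\frac{p-1}{24p}\log_p\prod_{x\in\cZ(p)}v(x)=-\frac{p-1}{24p}\log_p\prod_i\frac{\Delta(\mathfrak a_i)}{\Delta(\overline\fp\mathfrak a_i)},$$
where the $\mathfrak a_i$ represent the ideal classes. Write $\overline\fp\mathfrak a_i=\gamma_i\mathfrak a_{i'}$ for a permutation $i\mapsto i'$. Then $\prod\gamma_i=\pm\overline\alpha$. Since $\Delta$ has weight $12$, the last product is $\overline\alpha^{12}$. This proves the proposition for $\psi=1$.

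Now suppose $\psi\ne1$. Put $m=\cond(\psi)\in\Sigma$, $\zeta=e^{2\pi i/m}$, $k=12m^2$ and $\fg=\fg(\psi^{-1})$. Since $\psi$ is primitive, for any integer $a$ and any function $h$ from $\Z/m$ to a $\Qbar$-vector space we have
\begin{equation}\label{eq:primitive}
\sum_{t\bmod m}\psi^{-1}(t)h(at)=\psi(a)\sum_{t\bmod m}\psi^{-1}(t)h(t).
\end{equation}
In particular $\sum_t\psi^{-1}(t)\zeta^{at}=\psi(a)\fg$.

For nonzero $(s,r)\in(\Z/m)^2$, let $u_{s,r}$ be the $k$-th power of the Siegel function $g_{s/m,r/m}$. Explicitly, for $0\le s<m$,
$$u_{s,r}(m\tau)=q^{m(6s^2-6sm+m^2)}\prod_{n\ge0}(1-\zeta^rq^{mn+s})^k\prod_{n\ge1}(1-\zeta^{-r}q^{mn-s})^k.$$
We use two standard facts \cite[Ch.~2, \S\S1--2]{KuL}: one has $u_{s,r}\circ\gamma=u_{(s,r)\gamma}$ for $\gamma\in\mathrm{SL}_2(\Z)$, and $u_{s,r}^{\pm1}$ is integral over $\Z[1/m][j]$. For $t\in\Z/m$ put
$$v_t(\tau)=\prod_{s\in(\Z/m)^\times}u_{s,t/s}(m\tau)=q^\nu\prod_{\substack{b\ge1\\(b,m)=1}}(1-\zeta^{t/b}q^b)^{2k},$$
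where $t/s$ and $t/b$ are computed in $\Z/m$, and $\nu$ does not depend on $t$. An element of $\Gamma_0(m^2)$ acts on $m\tau$ through an element of $\mathrm{SL}_2(\Z)$ which is diagonal modulo $m$, so it permutes the factors $u_{s,t/s}(m\tau)$. Hence $v_t$ is a unit on $Y_0(m^2)$. Its $q$-expansion shows that it is defined over $\Q(\zeta)$, and that $\zeta\mapsto\zeta^a$ carries $v_t$ to $v_{at}$.

The unit $v_t(\tau)^p/v_{pt}(p\tau)$ has value $1$ at $\infty$. It is bounded, because by \eqref{eq:log}
$$\log\frac{v_t(\tau)^p}{v_{pt}(p\tau)}=-2kp\sum_{(b,m)=1}\ \sum_{p\nmid a}\frac{\zeta^{ta/b}}{a}q^{ab}.$$
By \eqref{eq:primitive}, the space $\mathcal V$ therefore contains
$$G^\flat:=\frac{-1}{2kp\,\fg}\sum_t\psi^{-1}(t)\log\frac{v_t(\tau)^p}{v_{pt}(p\tau)}=\sum_{b\ge1}\sum_{p\nmid a}\frac{\psi(a)\psi^{-1}(b)}{a}q^{ab},$$
and with it $G=G^\flat(q)-\psi^{-1}(p)G^\flat(q^p)$.

Let $K'=\Q(\mu_{m|d_K|})$, which contains $K(\zeta)$, and put
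$$w_t=\prod_{x\in\cZ(m^2)}v_t(x)\in K'^\times,\qquad \mathbf e=\frac{-1}{2k\fg}\sum_t\psi^{-1}(t)\otimes w_t\in\Qbar\otimes_\Z K'^\times.$$
Extend $\log_p$ and $\log_\infty:=\log|\cdot|$ linearly to $\Qbar\otimes K'^\times$. By \eqref{eq:degeneracy}, the product of $v_t(\tau)^p/v_{pt}(p\tau)$ over $\cZ(pm^2)$ is $w_t^p/w_{pt}$. Using \eqref{eq:primitive} with $a=p$, we obtain
\begin{equation}\label{eq:traceG}
\Tr G=(1-\psi^{-1}(p))\Bigl(1-\frac{\psi(p)}p\Bigr)\log_p\mathbf e.
\end{equation}

\subsection{Kronecker's limit formula}
We continue to assume $\psi\ne1$. Since $(m,d_K)=1$, also $\psi_0\ne1$. Let $m_0=\cond(\psi_0)$, and consider the circular element
$$\mathbf c=-\frac{\fg(\psi_0)}{m_0}\sum_{a\in(\Z/m_0)^\times}\psi_0^{-1}(a)\otimes(1-e^{2\pi ia/m_0})\in\Qbar\otimes K'^\times.$$
The formulas of Dirichlet and Leopoldt \cite[Theorems 4.9, 5.18]{Was} state that
\begin{gather}
L(1,\psi_0)=\log_\infty\mathbf c,\qquad L(1,\psi_0\eK)=\frac{\pi i\,\fg(\psi_0\eK)}{\cond(\psi_0\eK)}\,B_{1,\psi_0^{-1}\eK},\label{eq:dirichlet}\\
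L_p(1,\psi_0)=\Bigl(1-\frac{\psi_0(p)}p\Bigr)\log_p\mathbf c.\label{eq:leopoldt}
\end{gather}
Let $\sqrt{d_K}=i\sqrt{|d_K|}$, and choose an integer $\beta\equiv\sqrt{d_K}\pmod{\fn_m}$. It is prime to $m$. Define the $p$-adic unit
\begin{equation}\label{eq:kappa}
\kappa=\begin{cases}-\psi(\beta),&\psi\text{ even},\\-\psi^{-1}(\beta)\sqrt{d_K},&\psi\text{ odd}.\end{cases}
\end{equation}
As $\psi_0(p)=\psi(p)$, Proposition \ref{prop:G} follows from \eqref{eq:traceG}, \eqref{eq:leopoldt} and the next lemma.

\begin{lemma}\label{lem:kronecker}
We have $\mathbf e=\frac\kappa4B_{1,\psi_0^{-1}\eK}\cdot\mathbf c$.
\end{lemma}

\begin{proof}
The group $\Gal(K'/K)$ acts on both $\mathbf e$ and $\mathbf c$ through $\psi$. Both have valuation zero at primes not dividing $md_K$; for $\mathbf e$ this holds at all primes not dividing $m$, because singular moduli are integral. The same is true of $\mathbf c$, since $1-e^{2\pi ia/m_0}$ is a unit when $m_0=m|d_K|$. At a prime dividing $m$, the inertia group in $\Gal(K'/K)$ preserves the valuation, and $\psi$ is nontrivial on it. So the valuations vanish there as well, and $\mathbf e,\mathbf c\in\Qbar\otimes\cO_{K'}^\times$.

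Since $\Gal(K'/K)$ is transitive on the archimedean places of $K'$, a $\psi$-eigenvector killed by $\log_\infty$ is killed by all the archimedean logarithms. If it lies in $\Qbar\otimes\cO_{K'}^\times$, it is then zero by Dirichlet's unit theorem. So it suffices to prove the lemma after applying $\log_\infty$.

Kronecker's second limit formula \cite[Ch.~I, \S3]{Sie} says that
$$\log|u_{s,r}(z)|=-\frac k{2\pi}\lim_{\sigma\to1^+}\sum_{(c,d)\ne(0,0)}\zeta^{cr-ds}\Bigl(\frac{\operatorname{Im}z}{|cz+d|^2}\Bigr)^\sigma.$$
We have $\sum_{r,s}\psi^{-1}(rs)\zeta^{cr-ds}=\fg^2\psi(-cd)$, and so
\begin{equation}\label{eq:epstein}
\log_\infty\mathbf e=\frac{\fg}{4\pi}\lim_{\sigma\to1^+}\sum_{\tau\in\cZ(m^2)}\ \sum_{(c,d)\ne(0,0)}\psi(-cd)\Bigl(\frac{\operatorname{Im}m\tau}{|cm\tau+d|^2}\Bigr)^\sigma.
\end{equation}
Let $\mathsf A\tau^2+\mathsf B\tau+\mathsf C=0$, with $\mathsf A>0$, be the primitive integral equation of $\tau\in\cZ(m^2)$. Then $\mathsf A\tau=(-\mathsf B+\sqrt{d_K})/2\in\cO_K$. This element preserves $\Z\tau+\Z\frac1{m^2}$, which forces $m^2\mid\mathsf A$. It therefore kills $(\Z\tau+\Z\frac1{m^2})/\Lambda_\tau$, so it lies in $\fn_m$, and $\mathsf B\equiv\beta\pmod m$. Thus the norm form of the ideal $\Lambda_{m\tau}$ satisfies
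$$\frac{\sqrt{|d_K|}}2\cdot\frac{|cm\tau+d|^2}{\operatorname{Im}m\tau}=m\mathsf C\,c^2-\mathsf B\,cd+\frac{\mathsf A}m\,d^2\equiv-\beta cd\pmod m.$$
The $\Lambda_{m\tau}$ run through the ideal classes. So the values of these forms are the norms of the nonzero ideals $\mathfrak b\subset\cO_K$, each ideal being counted twice. Since $\sum_{\mathfrak b}\psi(\mathrm N\mathfrak b)\,\mathrm N\mathfrak b^{-\sigma}=L(\sigma,\psi_0)L(\sigma,\psi_0\eK)$, we get from \eqref{eq:epstein} and \eqref{eq:dirichlet}
$$\log_\infty\mathbf e=\frac{\fg\sqrt{|d_K|}}{4\pi\,\psi(\beta)}\,L(1,\psi_0\eK)\,L(1,\psi_0)
=\frac{\fg\cdot\fg(\psi_0\eK)\sqrt{d_K}}{\psi(\beta)\cond(\psi_0\eK)}\cdot\frac14B_{1,\psi_0^{-1}\eK}\log_\infty\mathbf c.$$
The first factor on the right is $\kappa$. For odd $\psi$ this follows from $\fg\cdot\fg(\psi)=-m$. For even $\psi$ it follows from $\fg\cdot\fg(\psi)=m$ and
$$\fg(\psi\eK)=\psi(|d_K|)\,\eK(m)\,\fg(\psi)\,\fg(\eK)=\psi(\beta)^2\,\fg(\psi)\sqrt{d_K}.$$
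This proves the lemma.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
The coefficients of $F$ and $G$ are $p$-integral and multiplicative. In particular $|T|_p=|\Tr G|_p\le1$. The associated Dirichlet series have trivial Euler factors at $p$. At $\ell\ne p$ their Euler factors are the inverses of
$$R^F_\ell(X)=1-\frac{a_\ell}\ell X+\frac{\delta_\ell}\ell X^2,\qquad R^G_\ell(X)=(1-\psi^{-1}(\ell)X)\Bigl(1-\frac{\psi(\ell)}\ell X\Bigr).$$
By \eqref{eq:local}, we have $R_\ell^G\equiv R_\ell^F$ if $\ell\nmid N$, and $R^G_\ell\equiv Q_\ell R^F_\ell$ if $\ell\mid N$. Multiplication by $X=\ell^{-s}$ corresponds to the operator $V_\ell:H(q)\mapsto H(q^\ell)$. All coefficients lie in one finite extension of $\Q_p$, so
$$\Bigl\|F-\prod_{\ell\mid N,\ \ell\ne p}Q_\ell(V_\ell)\,G\Bigr\|<1.$$
Now apply $\Tr$. Corollary \ref{cor:trace} and Propositions \ref{prop:F} and \ref{prop:G} give \eqref{eq:main}.

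Under $(1')$--$(3')$, every factor on the right of \eqref{eq:main} is a unit. Assume instead (1)--(4). By (1) we have $\psi\ne1,\omega$. Also $p$ is odd: for $p=2$ we have $\omega=1$ and $B_{1,\psi_0}=0$, contrary to (4). So each $Q_\ell(1)$ is a unit, by (2) and (3). For an even character $\chi\ne1$ of order prime to $p$, the values $L_p(0,\chi)$ and $L_p(1,\chi)$ are integral and congruent modulo $p$, and
$$L_p(0,\chi)=-(1-(\chi\omega^{-1})(p))\,B_{1,\chi\omega^{-1}}$$
\cite[Theorem 5.11, Corollary 5.13]{Was}. Taking $\chi=\psi_0^{-1}\eK\omega$ shows that $(1-\psi^{-1}(p))B_{1,\psi_0^{-1}\eK}$ is integral. Taking $\chi=\psi_0$ then gives
$$T\equiv-\frac\kappa4\,(1-\psi^{-1}(p))\,(1-(\psi\omega^{-1})(p))\,B_{1,\psi_0^{-1}\eK}\,B_{1,\psi_0\omega^{-1}}\pmod\lambda.$$
Hence $T$ is a unit, by (1) and (4).

In either case $\log_{\omega_A}P\ne0$, so $P$ is not torsion. By Gross--Zagier \cite{GZ}, the $L$-function over $K$ of every conjugate of $f$ then has a simple zero at $s=1$. By Kolyvagin--Logachev \cite{KoL}, the group $A(K)$ has rank $\dim A$. \qed

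\section{Goldfeld's conjecture in the presence of a rational 3-isogeny}\label{sec:quadratic}

Following \cite{KL}, we say that $A$ has a \emph{rational $3$-isogeny} if $A[\lambda]$ is reducible for some $\lambda$ with $\F_\lambda=\F_3$. We assume this from now on, so that $p=3$ and $\psi^2=\omega^2=1$. By modularity this includes all elliptic curves with a rational $3$-isogeny. Write $\chi_d$ and $h(d)$ for the character and the class number of $\Q(\sqrt d)$. We use the following case of the Davenport--Heilbronn theorem in arithmetic progressions.

\begin{theorem}[Nakagawa--Horie \cite{NH}]\label{thm:NH}
Let $d_0$ be a fundamental discriminant and $n\ge1$. The negative fundamental discriminants $d\equiv d_0\pmod{64n^2}$ have positive density, and the mean of $|\mathrm{Cl}(\Q(\sqrt d))[3]|$ over them is $2$. In particular, $3\nmid h(d)$ for a subset of them of relative lower density at least $1/2$.
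\end{theorem}

For a quadratic character $\chi$, let $A_\chi$ be the twist of $A$ by $\chi\psi$. Then $A_\chi[\lambda]^{\mathrm{ss}}\cong\F_3(\chi)\oplus\F_3(\chi\omega)$. Of the two characters $\chi$ and $\chi\omega$, let $\chi^+$ be the even one and $\chi^-$ the odd one.

\begin{definition}
We call $\chi$ \emph{admissible} if $\chi(3)=-1$, if $\chi$ is ramified at every prime $\ell\ne3$ dividing $N$, and if the imaginary quadratic field of $\chi^-$ has class number prime to $3$.
\end{definition}

\begin{lemma}\label{lem:flip}
Let $\chi$ be admissible. There are $\gg X$ imaginary quadratic fields $K$ with $|d_K|<X$ such that $\chi\eK$ is admissible and
$$\{\ran(A_\chi),\ \ran(A_{\chi\eK})\}=\{0,\ \dim A\}.$$
\end{lemma}

\begin{proof}
Write $\chi^+=\chi_{d_0}$ and put $n=3Nd_0$. Take $d<0$ as in Theorem \ref{thm:NH}, with $3\nmid h(d)$. Then $d_K=d/d_0\equiv1\pmod{8n}$ is the discriminant of an imaginary quadratic field $K$ in which every prime dividing $2n$ splits. Since $(\chi\eK)^-=\chi^+\eK=\chi_d$, the character $\chi\eK$ is admissible.

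We check conditions (1)--(4) of Theorem \ref{thm:main} for $A_\chi$, with $\chi$ in the role of $\psi$. Condition (1) holds because $\chi(3)=-1$ and $(\chi\omega)(3)=0$. Every prime $\ell\ne3$ dividing the level of $A_\chi$ divides $\cond(\chi)$. So it splits in $K$, we have $\chi(\ell)=0$, and $\ell^2$ divides the level by \eqref{eq:local}. This gives (2) and (3). The Bernoulli numbers in (4) are those of $\chi^-$ and $(\chi\eK)^-$. Neither character is $\omega$, so both numbers are $3$-adic units by the class number formula.

Hence for each conjugate of $f$, the two twisted $L$-functions vanish at $s=1$ to total order $1$. The root number decides which of the two vanishes, and it is the same for all conjugates.
\end{proof}

\begin{theorem}\label{thm:goldfeld}
Let $A/\Q$ be an abelian variety of $\GL_2$-type with a rational $3$-isogeny. For $r\in\{0,\dim A\}$, there are $\gg X$ fundamental discriminants $d$ with $|d|<X$ and $\ran(A^{(d)})=r$.
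\end{theorem}

\begin{proof}
Choose a fundamental discriminant $d_0\equiv2\pmod3$ divisible by every prime $\ell\ne3$ dividing $N$. Theorem \ref{thm:NH} with $n=3N$ yields an admissible character $\chi$. By Lemma \ref{lem:flip}, the number $r_0=\ran(A_\chi)$ is $0$ or $\dim A$, and there are $\gg X$ admissible $\chi'$ of conductor less than $X$ with $\ran(A_{\chi'})=\dim A-r_0$. Applying the lemma to one such $\chi'$ gives $\gg X$ twists of analytic rank $r_0$.
\end{proof}

\section{Sextic twists}\label{sec:sextic}

\begin{corollary}
Let $E_d$ be the curve $y^2=x^3-432d$. For $r\in\{0,1\}$, there are $\gg X$ fundamental discriminants $d$ with $|d|<X$ and $\ran(E_d)=r$.
\end{corollary}

\begin{proof}
Let $d\equiv17\pmod{72}$ be squarefree. Then $E_d$ has good reduction outside $3d$, and its points with $x=0$ show that $E_d[3]^{\mathrm{ss}}\cong\F_3(\chi_d)\oplus\F_3(\chi_d\omega)$. So $\chi_d$ is admissible for $E_d$ if $d<0$ and $3\nmid h(d)$, or if $d>0$ and $3\nmid h(-3d)$. By Theorem \ref{thm:NH}, with $n=9$ and $d_0=17$ or $-51$, each case occurs for $\gg X$ values of $d$. For these $d$, Lemma \ref{lem:flip} gives $\ran(E_d)\le1$.

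The isomorphism classes of $E_d$ over $\Q_2$ and $\Q_3$ do not depend on $d$. At a prime $\ell\mid d$ the discriminant of $E_d$ has valuation $2$, so the local root number is $\left(\frac{-1}\ell\right)$ \cite[Proposition 2]{Roh}. As $d\equiv1\pmod4$, the product of these symbols is the sign of $d$. Hence the global root number is a constant times the sign of $d$. One of the two cases therefore has analytic rank $0$, and the other has analytic rank $1$.
\end{proof}

\end{document}
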